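\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\title{Stable aCM bundles on every smooth quartic fourfold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\def\PP{{\mathbf P}}\def\CC{{\mathbf C}}\def\ZZ{{\mathbf Z}}
\def\fso{\mathfrak{so}}\def\fgl{\mathfrak{gl}}
\def\cE{\mathcal{E}}\def\cO{\mathcal{O}}\def\cK{\mathcal{K}}\def\cQ{\mathcal{Q}}
\def\cP{\mathcal{P}}\def\cL{\mathcal{L}}\def\cT{\mathcal{T}}\def\cD{\mathcal{D}}
\def\ra{\rightarrow}\def\lra{\longrightarrow}
\def\Id{\mathrm{Id}}\def\im{\operatorname{im}}\def\eps{\varepsilon}
\def\proof{\noindent {\it Proof}. }
\def\qed{\hfill$\Box$\medskip}

\begin{document}

\maketitle

\begin{abstract}
We show that every smooth complex quartic fourfold carries a stable aCM bundle of rank six,
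presented by a $12\times 12$ matrix of quadrics. It comes from writing the equation of the
fourfold as a linear section of the $Spin_{12}$-invariant quartic, minus a square.
We also prove that Manivel's spinor bundles are always stable and determine the
corresponding linear sections, and we find exactly the ranks in which all smooth quartic
fourfolds carry a bundle presented by a square matrix of quadrics.
\end{abstract}

\section{Introduction}

A vector bundle on a hypersurface is arithmetically Cohen-Macaulay (aCM) when none of its
twists has intermediate cohomology. These bundles correspond to matrix factorizations of the
equation \cite{eisenbud}, and those of small rank are expected to be rare \cite{BGS}.
On a general fourfold of degree at least three they split in rank two \cite{CM,KRR} and in rank
three \cite{RT}, while Koszul factorizations give unsplit examples in rank four.

Manivel proved that the {\it general} quartic fourfold $X$ has an {\it unsplit} aCM bundle of rank
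six \cite[Section 3.4]{manivel}. It has a resolution
\begin{equation}\label{twelve}
0\lra \cO_{\PP^5}(-2)^{12}\lra \cO_{\PP^5}^{12}\lra E\lra 0.
\end{equation}
He obtains this {\it spinor bundle} from a representation of $X$ as a linear section of Igusa's
$Spin_{12}$-invariant quartic $h$. Such representations exist for general $X$ by a computer
calculation of Abuaf \cite{abuaf}. Manivel expected that the spinor bundles are indecomposable
and that the linear section can be recovered from the bundle, and he left both points open.

In this note we remove the genericity hypothesis and replace unsplit by stable:
{\it every smooth quartic fourfold carries a stable aCM bundle of rank six with the
resolution (\ref{twelve})} (Theorem \ref{main}). This bundle is a deformation of the spinor bundles.
We get it by showing that every smooth quartic form in six variables can be written
$$F=h\circ\varphi-y^2,$$
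where $\varphi$ is a linear map to the half-spin representation and $y$ is a quadric.
Both of Manivel's expectations are confirmed, for all smooth four-dimensional sections, in
Theorem \ref{spinor}. Finally we determine the whole range of ranks: bundles of rank $r$
presented by a square matrix of quadrics exist on every smooth quartic fourfold if and only if $r$ is even and
at least four (Corollary \ref{ranks}). No computer calculation is needed, and we do not use Abuaf's theorem.

The main step is to find a rational sextic scroll on which $F$ is a product of two quadrics.
We build it from six lines of $X$ by smoothing a tree of free rational curves, following
Koll\'ar, Miyaoka and Mori \cite{kollar}. The quartics containing the scroll turn out to be the
first order terms of a degeneration of $h$, and the inverse function theorem finishes the construction.
The factorization of $h-y^2$ that we use was considered by Abuaf on the double cover, where $y$
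is a new variable. Deforming a degenerate object is also how Faenzi and Kim \cite{FK} reach
all smooth cubic fourfolds, by a different method.

We work over $\CC$, and stability means slope stability. We let $V=\CC^6$ and
$S_k=Sym^kV^*$. Throughout, $F\in S_4$ defines a smooth fourfold $X\subset\PP V$, with hyperplane class $H$.

\section{Bundles presented by quadrics}

\subsection{General construction}

\noindent {\bf Ansatz}. Let $M, M'$ be square matrices of size $2r$, with entries in $S_2$, such that
$MM'=F\cdot\Id$.

\smallskip
The cokernel $E$ of $M:\cO_{\PP V}(-2)^{2r}\ra\cO_{\PP V}^{2r}$ is then an aCM bundle on $X$, of rank $r$,
with $c_1(E)=rH$. Every bundle on $X$ with such a resolution arises in this way.
If $E'$ is the cokernel of $M'$, the matrix $M$ induces an exact sequence
$$0\lra E'(-2)\lra\cO_X^{2r}\lra E\lra 0.$$
We call $M$ {\it reducible} if there are nonzero proper subspaces $U,U'\subset\CC^{2r}$ of the same
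dimension with $M(x)U'\subset U$ for all $x\in V$. In that case $M'(x)U\subset U'$ as well.
The next statement is the analogue of a well-known property of Ulrich bundles \cite{CH}.

\begin{proposition}\label{criterion}
The bundle $E$ is semistable. If $M$ is irreducible, it is stable.
\end{proposition}

\proof Let $\Gamma$ be a smooth plane section of $X$, of genus three. Let $d,d'\ge 0$ be the
maximal degrees of subsheaves of $E(-1)_{|\Gamma}$ and $E'(-1)_{|\Gamma}$. Take
$K\subset E(-1)_{|\Gamma}$ of degree $d$ and rank $k$. By Riemann-Roch,
$U=H^0(K(1))\subset\CC^{2r}$ has dimension $u\ge d+2k$. Write $I(1)$ and $K'(-1)$ for the image and
the kernel of $U\otimes\cO_\Gamma\ra K(1)$. Then $K'\subset E'(-1)_{|\Gamma}$ and
$$\deg K'=4u-8\,\mathrm{rank}(I)-\deg I\ge 3d.$$
So $d'\ge 3d$, and symmetrically $d\ge 3d'$. Hence $d=d'=0$ and $E$ is semistable.

For any subbundle $K$ of degree zero, all these inequalities are now equalities: $u=2k$, $I=K$, and $K'$
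has rank $k$ and degree zero. Therefore $U'=H^0(K'(1))$ also has dimension $2k$, and $M$ maps $U'$ to $U$ on
the plane of $\Gamma$. The quotient $E_{|\Gamma}/K(1)$ is presented by the induced square matrix of
quadrics, so its negative twists have no sections.

Suppose $E$ is not stable. Take a saturated subsheaf $\cK\subset E(-1)$ of rank $0<k<r$ with $c_1=0$,
and let $\cQ$ be the quotient. Choose a general flag of linear sections from $X$ down to $\Gamma$, so that
the restrictions of $\cQ$ are torsion free. For $j\le 0$ the sheaf $\cQ(j)$ has no sections on
$\Gamma$, hence none on any member of the flag. Thus $H^0(\cQ(1))$ injects into
$H^0(\cQ(1)_{|\Gamma})$, and $H^0(\cK(1))=H^0(\cK(1)_{|\Gamma})=U$ has dimension $2k$.
This space generates $\cK(1)$ along $\Gamma$. So the kernel of $U\otimes\cO_X\ra\cK(1)$ is $\cK'(-1)$, with
$\cK'\subset E'(-1)$ saturated of rank $k$ and $c_1=0$. By the same argument $U'=H^0(\cK'(1))$ has dimension $2k$,
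and $M$ maps $U'$ to $U$. \qed

\subsection{The Igusa quartic}

Let $V_{12}$ be the vector representation of $Spin_{12}$ and $\Delta$ a half-spin representation.
We recall the following facts from \cite{igusa,LM,manivel}. The module $\Delta$ is symplectic. Its
quadratic moment map $\theta:\Delta\ra\fso(V_{12})$ and its quartic invariant $h$ can be normalized so that
$$\theta(s)^2=h(s)\,\Id_{V_{12}}.$$
If $h(s)\ne 0$, then $s=s_++s_-$, where $s_\pm$ are pure spinors whose isotropic spaces are the two
eigenspaces of $\theta(s)$. Conversely $h$ is nonzero on the sum of two transverse pure spinors.
For the action of $\theta(s)$ on $\Delta$, denoted by a dot, the eigenspaces of eigenvalues
$\pm3\sqrt{h(s)}$ are the lines $\CC s_\pm$. The vector $\theta(s)\cdot s$ is the symplectic gradient of $h$, up to a
nonzero constant. The singular locus of $h$ has codimension seven in $\Delta$, and that of the
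quartic invariant of $\wedge^3\CC^6$ has codimension five in $\wedge^3\CC^6$.

Write $V_{12}=A\oplus A^*$, with $A$ maximal isotropic in the family for which $\Delta$ is the
odd exterior algebra $A\oplus\wedge^3A\oplus A^*$. Fix a volume form on $A$. For a spinor $(v,w,e)$ let
$$P(v,w,e)=v\wedge w\wedge\iota_ew\in\wedge^6A=\CC .$$

\begin{lemma}\label{formula}
After rescaling $v$ and $w$, we have
$$h(v,w,e)=\langle v,e\rangle^2+P(v,w,e)+Q(w)$$
for some $SL(A)$-invariant quartic $Q$. The component of $\theta$ in $\fgl(A)$ is
$2v\otimes e-\langle v,e\rangle\Id$ plus a quadratic function of $w$. Its two other
components are bilinear in $(v,w)$ and in $(w,e)$.
\end{lemma}

\proof The center of $GL(A)$ acts on $v,w,e$ with weights $-2,0,2$. Moreover
$Sym^2(\wedge^3A)$ contains the adjoint representation once and has no invariant. This gives the types of the
terms of $\theta$, and the formula for $h$ up to coefficients. The spinors $v$ and $e$ are pure, with isotropic spaces
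$\CC v\oplus v^\perp$ and $\ker e\oplus\CC e$, which are transverse when $\langle v,e\rangle\ne 0$.
So the first coefficient is nonzero, and $\theta(v,0,e)$ is as stated after rescaling $v$.
If the coefficient of $P$ vanished, $h$ would be singular in codimension at most six. \qed

\subsection{Spinor bundles}

Suppose that $F=h\circ\varphi$ for a linear map $\varphi:V\ra\Delta$. The spinor bundle $E_\varphi$ is
given by the Ansatz with $M=M'=\theta_\varphi:=\theta\circ\varphi$. The map $\varphi$ is recovered from
this matrix by solving a linear system.

\begin{lemma}\label{recover}
A linear map $\psi:V\ra\Delta$ such that $\theta_\varphi\cdot(\theta_\varphi\cdot\psi)=9F\psi$ is a multiple
of $\varphi$. This applies in particular if $\theta_\psi=\pm\theta_\varphi$.
\end{lemma}

\proof Let $\varphi^\sharp=\theta_\varphi\cdot\varphi$, a cubic map. For $x\ne0$ the vectors
$\varphi(x)$ and $\varphi^\sharp(x)$ are independent. Indeed, off $X$ they span $\langle s_+,s_-\rangle$.
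On $X$ the operator $\theta_\varphi(x)$ is nilpotent, and $\varphi^\sharp(x)\ne 0$ because $X$ is smooth.
The hypothesis therefore gives $\psi=a\varphi+b\varphi^\sharp$, with $a,b$ regular on $V-\{0\}$ and
homogeneous of degrees $0$ and $-2$. So $a$ is constant and $b=0$. \qed

\begin{lemma}\label{involution}
No non-scalar $g\in SO(V_{12})$ with $g^2=\pm\Id$ satisfies $g\theta_\varphi g^{-1}=\pm\theta_\varphi$.
\end{lemma}

\proof Otherwise, by Lemma \ref{recover}, $\varphi(V)$ lies in an eigenspace of a lift of $g$ to $Spin_{12}$.

If $g^2=\Id$, its eigenspaces have dimensions $(2,10)$, $(4,8)$ or $(6,6)$. Under the corresponding product of spin groups,
each eigenspace in $\Delta$ is $\CC^{16}$, $\CC^2\otimes\CC^8$ or $\CC^4\otimes\CC^4$.
By invariance the restriction of $h$ is respectively zero, a multiple of the Gram determinant of two vectors,
or a multiple of the determinant.

If $g^2=-\Id$, its eigenspaces $B,B^*$ are isotropic, and the eigenspaces in $\Delta$ are among
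$$\wedge^0B\oplus\wedge^4B,\quad \wedge^2B\oplus\wedge^6B,\quad \wedge^1B\oplus\wedge^5B,\quad\wedge^3B.$$
On the first two, $h$ is divisible by a linear form for weight reasons. On the others it is given by Lemma \ref{formula}.

In all cases the restriction of $h$ is singular in codimension at most five, so $X$ would be singular. \qed

We deduce:

\begin{theorem}\label{spinor}
Whenever $F=h\circ\varphi$ is smooth, the spinor bundle $E_\varphi$ is stable. If also $F=h\circ\psi$, then
$E_\psi\simeq E_\varphi$ if and only if $\psi=\zeta g\varphi$ for some $g\in Spin_{12}$ and $\zeta^4=1$.
\end{theorem}

\proof We first show that the operators $\theta_\varphi(x)$ have no common nonzero proper invariant
subspace. A minimal one $U$ is nondegenerate or isotropic. The trace of $\theta_\varphi$ on $U$ is a polynomial
and $F$ is not a square, so the eigenvalues $\pm\sqrt F$ have the same multiplicity $a$ on $U$, and $\dim U=2a$.
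If $U$ is nondegenerate, $\Id_U-\Id_{U^\perp}$ contradicts Lemma \ref{involution}.

If $U$ is isotropic, write $\Delta=\bigoplus_j\wedge^jU\otimes\Delta_j$, where $\Delta_j$ is the half-spin
representation of $U^\perp/U$ of the appropriate parity. The center of $GL(U)$ acts on the $j$-th summand with weight $j-a$.
For general $x$, each pure summand of $\varphi(x)$ is killed by an $a$-dimensional subspace of $U$, so it only has components
with $j\ge a$. By invariance $h\circ\varphi$ only depends on the component $j=a$. For $a=1,2,3$ this component lies in
$\CC^2\otimes\CC^8$, in $\CC^6\otimes\CC^2$, or in $\wedge^3\CC^6$ (or is zero). There $h$ is a multiple of a Gram
determinant or of the quartic invariant of $\wedge^3\CC^6$, and $X$ would again be singular.

Now suppose that $(U,U')$ makes $\theta_\varphi$ reducible. Then $U\cap U'$ and $U+U'$ are invariant, so
$V_{12}=U\oplus U'$, and $J=\Id_U-\Id_{U'}$ anticommutes with $\theta_\varphi$. So does its adjoint $J^t$, and $J^tJ$ is scalar by Schur's lemma.
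Hence some multiple $cJ$ is orthogonal. Then $c^4=1$ and $\det(cJ)=1$, contradicting Lemma \ref{involution}.
By Proposition \ref{criterion}, $E_\varphi$ is stable.

An isomorphism $E_\varphi\simeq E_\psi$ lifts to invertible constant matrices with
$f_0\theta_\varphi=\theta_\psi f_1$, and then $f_1\theta_\varphi=\theta_\psi f_0$. One of the matrices $g=f_0\pm f_1$ is nonzero,
and it satisfies $g\theta_\varphi=\pm\theta_\psi g$. By Schur's lemma it is invertible and can be rescaled to be orthogonal.
The Pfaffian of $\theta$ is a fixed nonzero multiple of $h^3$, so $\det g=1$. Lift $g$ to $Spin_{12}$ and apply
Lemma \ref{recover}. The converse is clear. \qed

\section{Rational scrolls}

From now on $F$ is an arbitrary smooth quartic. The letters $v,w,e$ denote linear maps from $V$ to
$A,\wedge^3A,A^*$, so that $P(v,w,e)\in S_4$. Our goal in this section is to write $F=P(v,w,e)+qq'$ with $q,q'\in S_2$.

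\subsection{Quartics containing a sextic scroll}

Let $R_k$ be the space of binary forms of degree $k$ in $\lambda\in\PP^1$. A {\it datum} $(a,b)$ consists of
$a_1,a_2\in R_1\otimes S_1$ and $b_1,b_2\in R_2\otimes S_1$, where the four coefficients of $a_1,a_2$ are independent.
These coefficients cut out a line $\ell_0=\PP N$, and their determinant is a quadric $q_0$. Let $\Sigma\subset\PP V$ be the
set of points at which $a_1,a_2,b_1,b_2$ have a common root.

We call the datum {\it special} if there is a decomposition $V=V_4\oplus N$ such that $b_1,b_2\in R_2\otimes N^*$, and if
their common zeroes in $\PP^1\times\ell_0$ are four points $(\lambda_i,p_i)$, with the $\lambda_i$ distinct
and the $p_i$ distinct. Then $\Sigma$ is the union of a smooth quadric surface in $\PP V_4$ and of four planes. The $i$-th plane
is spanned by $p_i$ and the line of parameter $\lambda_i$ on the quadric.

\begin{lemma}\label{scroll}
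For all data close to a given special one, $q_0$ is the only quadric containing $\Sigma$, up to scalar. There exist
$v_0,w_0,e$, holomorphic in the datum, such that $e$ is invertible, $\langle v_0,e\rangle=0$, $P(v_0,w_0,e)=0$, and the following holds.
\begin{enumerate}
\item On the space of pairs $(v_1,w_1)$ with $\langle v_1,e\rangle=0$, the linear map
$$D(v_1,w_1)=\frac{d}{d\delta}\Big|_{\delta=0}P(v_0+\delta v_1,w_0+\delta w_1,e)$$
has constant rank, and its image is the space of quartics vanishing on $\Sigma$.
\item If $D(v_1,w_1)$ is not identically zero on $\ell_0$, then $\det(v_0+\delta v_1)$ vanishes to order exactly two at $\delta=0$.
\end{enumerate}
\end{lemma}

\proof {\it Construction of $v_0,w_0,e$.} Identify $A$ with $A_4\oplus\CC^2$, where $A_4=R_1\oplus R_1$. For $x\in V$ define
$$\rho(x):A\lra R_2,\qquad (f_1,f_2,c_1,c_2)\mapsto f_1a_1+f_2a_2+c_1b_1+c_2b_2 .$$
Its kernel contains $v_0=(a_2,-a_1,0,0)$. Fix a general $\mu\in R_2^*$ and let $e=\mu\circ\rho$. This map $V\ra A^*$ is
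block triangular. One diagonal block is invertible when $\mu$ is nondegenerate on $R_1\times R_1$, and the other when $\mu$ is evaluation at a general point.
So $e$ is invertible for general $\mu$.

The maximal minors of $\rho$ are the coordinates of an element $\Omega\in\wedge^3A\otimes S_3$, which at a general point is the
Pl\"ucker vector of $\ker\rho$. Thus $v_0\wedge\Omega=0$ and $\iota_e\Omega=0$. The Koszul complex of $v_0$ is exact at $\wedge^jA$ for $j<4$,
so $\Omega=v_0\wedge\beta$ with $\beta\in\wedge^2A\otimes S_2$. Then $v_0\wedge\iota_e\beta=0$, so
$\iota_e\beta=\langle\gamma,e\rangle v_0$ for some $\gamma\in A\otimes S_1$. Replacing $\beta$ by $\beta-\gamma\wedge v_0$, we get
$\iota_e\beta=0$, hence $\beta=\iota_ew_0$ for some $w_0$. Each step solves a linear system of constant rank, so it can be done holomorphically.

Whenever $\langle v,e\rangle=0$, we have
\begin{equation}\label{contract}
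\iota_eP(v,w,e)=-v\wedge\iota_ew\wedge\iota_ew,
\end{equation}
and $\iota_{e(x)}$ is injective on $\wedge^6A$ for $x\ne0$. Since $v_0\wedge\beta$ is decomposable, $v_0\wedge\beta\wedge\beta=0$, so $P(v_0,w_0,e)=0$.
Differentiating (\ref{contract}) gives
$$D(v_1,w_1)=P(v_1,w_0,e)+2\,\Omega\wedge w_1.$$
On $\Sigma$ the map $\rho$ is not surjective, so $\Omega=0$. On the dense subset $\Sigma-\ell_0$, the bivector $\beta$ is therefore
divisible by $v_0$, and $\beta\wedge\beta=0$. So the image of $D$ vanishes on $\Sigma$. It contains the degree four part $I_4$ of the ideal $I$ of maximal minors of $\rho$.

\smallskip
{\it Behaviour along $\ell_0$.} Let $n\in N$ be general, so that $b_1(n),b_2(n)$ have no common root. The bilinear form
$$\kappa_n(f,g)=\det(fg,b_1(n),b_2(n))$$
on $R_1$ is then nondegenerate. The term of $\Omega(n+\xi)$ which is linear in $\xi$ is $v_0(\xi)\wedge\beta(n)$. It comes from the minors using
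both $b_1$ and $b_2$, so it lies in $\wedge^3A_4\simeq A_4^*$, where it is the form $\kappa_n(f_1,a_1(\xi))+\kappa_n(f_2,a_2(\xi))$.
It thus defines an isomorphism $V/N\ra\wedge^3A_4$. Since $v_0$ identifies $V/N$ with $A_4$, we conclude that $\beta(n)$ is a nondegenerate element of $\wedge^2A_4$.

We can write $v_j=\iota_e\alpha_j$ with constant $\alpha_j\in\wedge^2A$, and $\alpha_0$ is nondegenerate in $\wedge^2A_4$.
By (\ref{contract}), $D(v_1,w_1)$ is nonzero at $n$ exactly when $v_1(n)\notin A_4$, that is, when $\alpha_1$ has nonzero image in $\wedge^2(A/A_4)$.
The Pfaffian of $\alpha_0+\delta\alpha_1$ then has a simple zero at $\delta=0$, which proves 2.
Since $I$ vanishes on $\ell_0$, we also see that the image of $D$ is strictly larger than $I_4$.

\smallskip
{\it Dimension count at the special datum.} The minors $\det(fa_1,fa_2,g)$, for $f\in R_1$ and $g$ a column of $\rho$, equal
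$q_0$ times the value of $g$ at the root of $f$. Hence $q_0S_1\subset I$. On the cone $q_0=0$ write $a_j=u_jl_\lambda$,
where $l_\lambda\in R_1$ has root $\lambda$. Denote by $B_{i,k}$ the forms of bidegree $(i,k)$ in $(\lambda,n)$. Then
$$S_d/q_0S_{d-2}=\bigoplus_{k=0}^d B_{d-k,k}\otimes\CC[u_1,u_2]_{d-k}.$$
A form vanishes on $\Sigma$ if and only if its component $k=0$ is zero and the others vanish at the four points $(\lambda_i,p_i)$.
By the Koszul complex of $b_1,b_2$, these points impose independent conditions on $B_{1,1}$. So $\Sigma$ imposes
$9+4\cdot 2+3=20$ conditions on quadrics, and $25+4(4+3+2+1)=65$ on quartics.

Modulo $q_0$, the ideal $I$ contains the cubics $u_iu_jb_k(\lambda,n)$ and $u_j\kappa_n(f,l_\lambda)$. Let
$\mathbf b\subset B_{2,1}$ be the pencil spanned by $b_1,b_2$, and $\mathbf c\subset B_{1,2}$ the pencil of forms $\kappa_n(f,l_\lambda)$.
The following spaces have codimension at most four:
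\begin{itemize}
\item $R_1\mathbf b\subset B_{3,1}$, because $b_1,b_2$ are coprime;
\item $N^*\mathbf c\subset B_{1,3}$, because $\kappa_n$ is generically nondegenerate;
\item $N^*\mathbf b+R_1\mathbf c\subset B_{2,2}$. Indeed $N^*\mathbf b$ has dimension four, and at a general $n$ it spans only a pencil in $R_2$,
whereas $R_1\mathbf c$ spans $R_2$.
\end{itemize}
Their products with all monomials of the appropriate degree in $u$ lie in $I_4$ modulo $q_0$. So $I_4$ has codimension at most $25+4(4+3+2)+5=66$,
and the image of $D$ has codimension at most $65$.

This upper bound persists for nearby data. So do the lower bounds $20$ and $65$ on the number of conditions imposed by $\Sigma$.
Indeed $a_1,a_2,b_1,b_2$ define a complete intersection in $\PP^1\times\PP V$, so its points deform with the datum.
This proves 1 and the assertion on quadrics. \qed

\subsection{A configuration of lines}

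We use the following standard facts \cite[Chapter II]{kollar}. A rational curve in a smooth variety is {\it free} if the pull-back of the tangent bundle is
globally generated. A map from a tree of free curves to a fiber of a smooth family extends along any deformation of the tree and of the fiber,
and nearby smoothings are free. All lines through a general point of $X$ are free.

The normal bundle of a free line of $X$ has degree zero, so it is trivial. The universal family of free lines is therefore \'etale over $X$.
In particular the lines through a general point $o$ form a reduced complete intersection of type $(2,3,4)$ in $\PP T_oX$.
These are $24$ points, at most four of which are collinear.

Let $\cP$ be the open subset of the Hilbert scheme of length two subschemes $\xi\subset X$ whose linear span $\ell$ is not contained in $X$. It is smooth, and
varies in a smooth family with $F$. As for Beauville's involution of a quartic surface, taking the residual of $\xi$ in $\ell\cap X$ defines an involution $\sigma$ of $\cP$.
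Let $\cE$ be the rank two bundle of linear forms on $\ell$. The equations of $\xi$ and $\sigma(\xi)$ give a line bundle $\cL$ and a factorization
$$F_{|\ell}=\tilde q\,\tilde q',\qquad \tilde q\in H^0(Sym^2\cE\otimes\cL),\quad \tilde q'\in H^0(Sym^2\cE\otimes\cL^{-1}).$$

Let $m\subset X$ be a free line and $o\in X$ a point such that no line of $X$ through $o$ meets $m$. The pairs $\{o,p\}$, for $p\in m$, form a free
curve $o+m$ in $\cP$. We call it a {\it negative pencil}, and we call its image by $\sigma$ a {\it positive pencil}. On both, $\cE$ has degree one and the lines $\ell$ sweep
the plane $\langle o,m\rangle$. On a negative pencil, $\cE^*=\cO\oplus\cO(-1)$ and $\tilde q$ is the product of the two projections. So $\deg\cL=-1$, and $\tilde q$ vanishes only over $o$ and $m$.
On a positive pencil $\deg\cL=1$, and $\tilde q'$ vanishes only over $o$ and $m$.

\begin{lemma}\label{comb}
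There exist a free curve $T_0=\PP^1\ra\cP$ on which $\cL$ has degree zero, and pencils $T_1,\ldots,T_4$ attached to it at distinct points $\lambda_i$,
with the following properties.
\begin{enumerate}
\item The lines $\ell(\lambda)$ of $T_0$ rule a smooth quadric surface. The pencils $T_1,T_2$ are negative and $T_3,T_4$ are positive.
\item Let $m_i$ and $\Pi_i$ be the line and the plane of $T_i$. Let $K\subset S_1\otimes\cO_{\PP^1}$ be the sheaf of linear forms vanishing on $\ell(\lambda)$, and on
$\Pi_i$ at $\lambda=\lambda_i$. Then $K\simeq\cO(-1)^2\oplus\cO(-2)^2$, and $K$ is generated by a special datum.
\item The line $\ell_0$ of this datum meets none of the $m_i$.
\end{enumerate}
\end{lemma}

\proof Let a general line meet $X$ at $o_1,\ldots,o_4$. Projecting from it, the lines of $X$ through $o_i$ give a set $Z_i$ of $24$ points in $\PP^3$.
The free lines meeting a given surface of $X$ sweep out at most a threefold. Since $(o_i,o_j)$ is a general pair of points for $i\ne j$,
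no line of $X$ through $o_j$ meets a $\PP^3$ spanned by three lines through $o_i$. In other words, a plane spanned by points of $Z_i$ misses $Z_j$.
So the $Z_i$ are disjoint, and a plane meeting $Z_j$ contains at most four points of $Z_i$.

We choose $d_-\in Z_2$, $d_+\in Z_4$, then $d_3,d_4\in Z_3$, then $d_1,d_2\in Z_1$, so that all the quadruples
$$\{d_-,d_+,d_i,d_j\}\ (i\ne j),\quad \{d_-,d_1,d_2,d_k\}\ (k=3,4),\quad \{d_+,d_3,d_4,d_k\}\ (k=1,2)$$
are independent. Each of $d_3,d_4,d_1$ has to avoid at most three planes through $d_-$ or $d_+$. The last point $d_2$ has to avoid six such planes,
three of which contain $d_1$, and they cover at most $22$ points of $Z_1$. So the choice is possible. Let $m_\pm,m_i$ be the corresponding lines.

The pencils $o_1+m_-$ and $\sigma(o_3+m_+)$ meet at $\{o_1,o_2\}$. Take $o_2'\in m_-$ and $o_4'\in m_+$ close to $o_2$ and $o_4$ but distinct from them,
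and let $\ell=\langle o_1,o_2'\rangle$, $\ell'=\langle o_3,o_4'\rangle$. At the corresponding points of the two pencils, attach
$T_i=o_2'+m_i$ for $i=1,2$ and $T_i=\sigma(o_4'+m_i)$ for $i=3,4$. The independence of our quadruples means that:
\begin{itemize}
\item[(a)] $\ell,\ell',m_i,m_j$ span $\PP V$ for all $i\ne j$;
\item[(b)] $\langle\ell,m_1,m_2\rangle$ misses $m_3,m_4$, and $\langle\ell',m_3,m_4\rangle$ misses $m_1,m_2$.
\end{itemize}
Smooth the union of the first two pencils into a free curve $T_0$. The $T_i$ follow by \'etaleness, and (a), (b) persist.
On $T_0$ we have $\deg\cL=0$ and $\deg\cE=2$. Since $\ell\cap\ell'=\emptyset$, its lines rule a smooth quadric in some $\PP V_4$.

For the moment $\lambda_1=\lambda_2$ and $\lambda_3=\lambda_4$. By (a), the planes $\Pi_i$ have distinct images in $\PP(V/V_4)$. Hence
$K\cap(V_4^\perp\otimes\cO)\simeq\cO(-2)^2$, and the quotient of $K$ by this subsheaf is the sheaf $\cO(-1)^2$ of equations of the ruling in $\PP V_4$.
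All this remains true when we move the $\lambda_i$ slightly apart. The extension splits, so $K$ is generated by a datum, which is special once the $\lambda_i$ are distinct.
Its line $\ell_0$ is determined by $H^0(K(1))$ and varies continuously. Before the move, $\ell_0$ lies in
$\{a_1(\lambda_1)=a_2(\lambda_1)=0\}=\langle\ell,m_1,m_2\rangle$, and likewise in $\langle\ell',m_3,m_4\rangle$. So 3 follows from (b). \qed

\subsection{Smoothing}

We will use the inverse function theorem in the following form.

\smallskip\noindent $(*)$ {\it If holomorphic maps from a neighbourhood of $F$ in $S_4$ to $S_4$ converge uniformly to the identity, then they eventually have holomorphic
inverses on a fixed smaller neighbourhood, and these inverses converge to the identity.}

\begin{proposition}\label{normalform}
Every quartic $F'$ close to $F$ can be written
$$F'=P(v,w,e)+qq',$$
where $v,e$ are invertible, $\langle v,e\rangle=0$, and $q,q'$ are nonzero quadrics. All these can be chosen holomorphic in $F'$.
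\end{proposition}

\proof Take the tree of Lemma \ref{comb}, with $\lambda_i\ne\infty$. Deform it in the family
$\cT\subset\PP^1\times(\PP^1)^4\times\CC^4$ of equations $(\lambda-\lambda_i)\tau_i=t_i$.
The map to $\cP$ extends holomorphically over a neighbourhood of the base point $(t,F')=(0,F)$. We pull back $\cE$, $\cL$, $\tilde q$ and $\tilde q'$.
On each fiber $\cE$ is globally generated of degree six.

\smallskip
{\it The scrolls.} Let $\cO(k)$ be pulled back from the $\lambda$-line. The target of
$R_k\otimes S_1\ra H^0(\cT_t,\cE(k))$ has dimension $8+2k$. At the base point the kernel is $H^0(K(k))$, of dimension $2$ for $k=1$ and $6$ for $k=2$.
So both maps are surjective, and the special datum extends to a holomorphic family of data in their kernels.
When $t_1t_2t_3t_4\ne0$ we have $\cT_t=\PP^1$, and the datum generates the kernel of $S_1\otimes\cO\ra\cE$ by comparison of degrees.
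Then $\Sigma$ is the scroll swept by the lines of $\cT_t$.

The four solutions of $b_1=b_2=0$ in $\PP^1\times\ell_0$ give four collinear points $p_i$ of $\Sigma$, holomorphic in $(t,F')$.
At the base point, $p_i$ has a single preimage in the universal line over the tree. It lies over $T_i$, away from the node, and the map to $\PP V$ is an immersion there.
So the $p_i$ lift holomorphically to the universal line, and we can evaluate sections of $Sym^2\cE$ at them.

Choose holomorphic representatives $p_i\in V$. There is a relation $\sum c_ip_i^2=0$ in $Sym^2V$ whose coefficients are holomorphic units.
The linear form
$$\eta(s)=\sum_{i=1}^4 c_i\,s(p_i)$$
on the $21$-dimensional space $H^0(\cT_t,Sym^2\cE)$ kills the image of $S_2$. It is nonzero at the base point, hence nearby: take on $T_1$ the square of an
equation of $\ell(\lambda_1)$ in $\Pi_1$, and extend it by zero. By Lemma \ref{scroll} the image of $S_2$ has dimension $20$. So for $t_1t_2t_3t_4\neq 0$, a section $s$
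comes from a quadric on $\PP V$ if and only if $\eta(s)=0$.

\smallskip
{\it The two quadrics.} Let $\cD_i$ be the divisor $\{t_i=0,\ \lambda=\lambda_i\}$. It has degree $-1$ on $T_i$, degree $1$ on $T_0$ and degree $0$ on the other components.
Near the special fiber, line bundles are determined by these degrees. So $\cL$ has a meromorphic section $s_0$ with divisor $\cD_1+\cD_2-\cD_3-\cD_4$. Let
$q=\tilde q/s_0$ and $q'=s_0\tilde q'$. Then $F'=qq'$ on the lines of the scroll.

At the base point $p_i$ is neither the vertex of $T_i$ nor a point of $m_i$. Hence
$$t_1q(p_1),\quad t_2q(p_2),\quad t_3q'(p_3),\quad t_4q'(p_4)$$
are holomorphic units, while the four other values of $q,q'$ at the $p_i$ are holomorphic. After clearing denominators, the equations $\eta(q)=\eta(q')=0$ take the form
$$g_1t_2+g_2t_1+g\,t_1t_2=0,\qquad g_3t_4+g_4t_3+g'\,t_3t_4=0,$$
with $g_i$ units and $g,g'$ holomorphic. By the implicit function theorem they determine $t_2,t_4$ as functions of $(t_1,t_3,F')$, and
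$t_2/t_1$, $t_4/t_3$ are units.

Fix small nonzero values of $t_1,t_3$. For $F'$ close to $F$ we get a datum and two quadrics $q,q'\in S_2$, holomorphic in $F'$, such that $F'-qq'$ vanishes on $\Sigma$.
As the parameters tend to the base point, the restrictions of $t_1q$ and $t_3q'$ to $\ell_0$ have nonzero limits, as one sees from their values at the $p_i$.
So we may assume that $F'-qq'$ is not identically zero on $\ell_0$.

\smallskip
{\it Conclusion.} By Lemma \ref{scroll} we can write $F'-qq'=D(v_1,w_1)$, with $v_1,w_1$ holomorphic in $F'$. Since $P$ is linear in $v$,
$$P(\delta^{-1}v_0+v_1,\,w_0+\delta w_1,\,e)+qq'=F'+O(\delta).$$
For small $\delta\ne0$ the map $\delta^{-1}v_0+v_1$ is invertible, by part 2 of that lemma. We conclude by $(*)$. \qed

\section{Quartic fourfolds}

\subsection{Rank six}

If $F=h\circ\varphi-y^2$ with $y\in S_2$, then $(\theta_\varphi-y)(\theta_\varphi+y)=F\cdot\Id$, and the Ansatz gives a bundle $E_{\varphi,y}$ of rank six.
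The pairs $(\varphi,y)$ for which $F$ is smooth form a Zariski open subset of a vector space. So all these bundles belong to one irreducible family, in which the
spinor bundles correspond to $y=0$.

\begin{theorem}\label{main}
Every smooth quartic form in six variables can be written $F=h\circ\varphi-y^2$ with $E_{\varphi,y}$ stable. In particular, every smooth quartic fourfold
carries a stable aCM vector bundle of rank six with the resolution (\ref{twelve}).
\end{theorem}

\proof Take $v,w,e,q,q'$ as in Proposition \ref{normalform}, and write $P=P(v,w,e)$. For a constant $k\in\CC^*$ to be chosen later, let
$$z=\tfrac12(kq+k^{-1}q'),\qquad y=\tfrac12(kq-k^{-1}q'),$$
so that $z^2-y^2=qq'$. As $e$ is invertible, we can choose $v'$, holomorphic in $F'$, with $\langle v',e\rangle=z$. Let
$$\varphi_\eps=(\eps^{-1}v+\eps v',\ \eps w,\ \eps^{-1}e):V\lra\Delta .$$
By Lemma \ref{formula},
$$h\circ\varphi_\eps-y^2=z^2+P-y^2+O(\eps^2)=F'+O(\eps^2).$$
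By $(*)$, for small $\eps\ne0$ the left hand side equals $F$ for some $F'=F_\eps$, and $F_\eps$ tends to $F$. This proves the existence of the representation.

For stability, expand $\theta_{\varphi_\eps}=\eps^{-2}\theta_0+\theta_1+\eps^2\theta_2$. The isomorphism $v\circ e^{-1}:A^*\ra A$ is skew-symmetric.
Using it to identify $V_{12}$ with $A\otimes\CC^2$, we get
$$\theta_0=2(v\otimes e)\otimes\Id_{\CC^2}.$$
Let $\bar A=\ker e/\CC v$, a rank four bundle on $\PP V$. The identity $\theta^2=h\cdot\Id$ shows that $\theta_1$ anticommutes with $\theta_0$, and induces on
$\ker\theta_0/\im\theta_0=\bar A\otimes\CC^2$ an operator of square $P+z^2$. By Lemma \ref{formula} this operator has the form
$$\bar\theta_1=\begin{pmatrix}-z& L\\ L'& z\end{pmatrix},\qquad LL'=L'L=P\cdot\Id,$$
where $L,L':\bar A\ra\bar A(2)$ do not depend on $k$.

Suppose that $\theta_{\varphi_\eps}-y$, taken at $F_\eps$, is reducible for a sequence of values $\eps\ra0$, with subspaces $U_\eps,U'_\eps$. Pass to limits $U,U'$ in a Grassmannian.
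At $F'=F$ we have $\theta_0U'\subset U$ and $\theta_0U\subset U'$. The products $\theta_0(x)\theta_0(x')$ span $End(A)\otimes\Id$.
Therefore $U=U'=A\otimes c$ for some line $c\subset\CC^2$.

Fix $x\ne0$. Evaluating on the vectors $s+\eps^2s'$, we see that the graph of $\theta_{\varphi_\eps}(x)-y(x)$ converges to the twelve-dimensional space
$$\{(s,\ (\theta_1-y)s+\theta_0s')\ :\ s\in\ker\theta_0,\ s'\in V_{12}\}.$$
This limit must meet $U\oplus U$ in dimension at least six. But $U\cap\ker\theta_0$ has dimension five and $U\cap\im\theta_0$ has dimension one. So every
$s\in U\cap\ker\theta_0$ occurs, which means that $\bar\theta_1$ preserves $\bar A\otimes c$.

We claim that this is possible for at most two quadrics $z$. If $c$ is a coordinate axis, then $L=0$ or $L'=0$, and $F=qq'$, which is absurd.
So $c$ is spanned by $(1,\gamma)$ with $\gamma\ne0$. The invariance reads $L'=\gamma^2L-2\gamma z$, whence
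$$L^2-2\gamma^{-1}zL-\gamma^{-2}P=0.$$
If $L$ were multiplication by a quadric, $P$ would be a product of two quadrics, and $F=P+qq'$ would be singular at the common zeroes of four quadrics.
So the last equation is the minimal polynomial of $L$ at the generic point. It determines $\gamma^2$ and $z/\gamma$, hence $z$ up to sign.

Since $z$ takes infinitely many values as $k$ varies, we can choose $k$ so that $\theta_{\varphi_\eps}-y$ is irreducible for all small $\eps\neq 0$.
The bundle is then stable by Proposition \ref{criterion}. \qed

\subsection{Other ranks}

A simpler version of the construction, with quartic scrolls, applies in rank four.

\begin{proposition}\label{four}
Every smooth quartic form in six variables is the sum of the squares of eight linearly independent quadrics. The fourfold it defines carries a stable bundle of
rank four presented by an $8\times8$ matrix of quadrics.
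\end{proposition}

\proof Smooth the subtree $T_0\cup T_1\cup T_3$ of Lemma \ref{comb}, and deform the resulting free curve with $F'$. On this curve $\cL$ is trivial, $\cE$ has degree four, and the lines span $\PP V$.
So they sweep a rational normal quartic scroll. This scroll is projectively normal, and its ideal is generated by the six maximal minors of a $2\times4$ matrix of linear forms.
These form an element $\beta_0\in\wedge^2\CC^4\otimes S_2$ with $\beta_0\wedge\beta_0=0$. We can thus write, holomorphically in $F'$,
$$F'=qq'+\beta_0\wedge\beta_1=qq'+\frac{1}{2\delta}(\beta_0+\delta\beta_1)\wedge(\beta_0+\delta\beta_1)+O(\delta).$$
By $(*)$, $F$ is a nondegenerate quadratic form in eight quadrics. The general line of the scroll is transverse to $X$, so $q,q'$ are independent on the scroll, and
the eight quadrics are independent for small $\delta$. Clifford multiplication between the half-spin representations of $Spin_8$ now gives the matrices of the Ansatz.
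They are irreducible, because the values of the eight quadrics span $\CC^8$ and the even Clifford algebra acts irreducibly on each half-spin representation. \qed

\begin{corollary}\label{ranks}
Let $r\ge1$. Every smooth quartic fourfold carries a vector bundle with a resolution
$0\ra\cO_{\PP^5}(-2)^{2r}\ra\cO_{\PP^5}^{2r}\ra E\ra0$ if and only if $r$ is even and $r\ge4$.
\end{corollary}

\proof For even $r\ge4$, take direct sums of the bundles of Theorem \ref{main} and Proposition \ref{four}. Conversely, let $X$ be very general.
On a smooth surface section $E(-1)$ has $c_1=0$ and no cohomology, so $c_2(E(-1))H^2=2r$ by Riemann-Roch. By the Noether-Lefschetz theorem this Chern class lies in $\ZZ H^2$, so $r$ is even.
If $r=2$ then $E$ splits \cite{CM}. Being semistable, it would be $\cO_X(1)^2$, contradicting $H^0(E(-1))=0$. \qed

\noindent {\it Remarks}.
\begin{enumerate}
\item The representation in Theorem \ref{main} does not extend to higher dimensions. In seven variables, a general $\varphi$ has finite stabilizer in $Spin_{12}$, by the first step of the proof of
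Theorem \ref{spinor}. So the forms $h\circ\varphi-y^2$ depend on at most $7\cdot32+28-66=186$ parameters, against $210$ for all quartics.
\item We have not decided whether one can always take $y=0$, that is, whether every smooth quartic fourfold is itself a linear section of the Igusa quartic.
For general $X$, Theorem \ref{spinor} identifies the number of such representations with the number of spinor bundles, but we have not computed it.
\item For $r\ge8$ the bundles of Corollary \ref{ranks} are only polystable. We do not know whether stable ones exist in all these ranks.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{abuaf} Abuaf R., {\it On quartic double fivefolds and the matrix factorizations of exceptional
quaternionic representations}, arXiv:1709.05217.

\bibitem{BGS} Buchweitz R.-O., Greuel G.-M., Schreyer F.-O., {\it Cohen-Macaulay modules on hypersurface singularities} II,
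Invent. Math. {\bf 88} (1987), 165--182.

\bibitem{CH} Casanellas M., Hartshorne R., {\it Stable Ulrich bundles}, Internat. J. Math. {\bf 23} (2012), 1250083.

\bibitem{CM} Chiantini L., Madonna C., {\it ACM bundles on general hypersurfaces in $\PP^5$ of low degree}, arXiv:math/0409029.

\bibitem{eisenbud} Eisenbud D., {\it Homological algebra on a complete intersection, with an application to group representations},
Trans. Amer. Math. Soc. {\bf 260} (1980), 35--64.

\bibitem{FK} Faenzi D., Kim Y., {\it Ulrich bundles on cubic fourfolds}, arXiv:2011.12622.

\bibitem{igusa} Igusa J., {\it A classification of spinors up to dimension twelve}, Amer. J. Math. {\bf 92} (1970), 997--1028.

\bibitem{kollar} Koll\'ar J., {\it Rational curves on algebraic varieties}, Springer, 1996.

\bibitem{LM} Landsberg J.M., Manivel L., {\it The projective geometry of Freudenthal's magic square}, J. Algebra {\bf 239} (2001), 477--512.

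\bibitem{manivel} Manivel L., {\it Ulrich and aCM bundles from invariant theory}, arXiv:1803.07857.

\bibitem{KRR} Mohan Kumar N., Rao A.P., Ravindra G.V., {\it Arithmetically Cohen-Macaulay bundles on hypersurfaces}, arXiv:math/0507161.

\bibitem{RT} Ravindra G.V., Tripathi A., {\it Rank $3$ ACM bundles on general hypersurfaces in $\PP^5$}, Adv. Math. {\bf 355} (2019).

\end{thebibliography}
\end{document}
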